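# A short proof of Rosenthal's theorem for Orlicz spaces, under the optimal hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin extended Rosenthal's characterization of the $\Lambda(p)$-subspaces of $L^p$ to a class of Orlicz spaces $L_M$ between $L^1$ and $L^2$. We give a short elementary proof of his theorem, based on Khintchine's inequality and the pigeonhole principle. The proof needs only that the upper index $p$ of $M$ is less than $2$ and that $t^{-1/p}\notin L_M$. This hypothesis is strictly weaker than the original one, and for $p<2$ it is also necessary.

## 1. Introduction

Let $M:[0,\infty)\to[0,\infty)$ be an Orlicz function, that is, a convex function with $M(0)=0$, normalized by $M(1)=1$. The real Orlicz space $L_M$ on $[0,1]$, with Lebesgue measure $m$, has the norm
$$\|f\|=\inf\Big\{\lambda>0:\int_0^1 M(|f|/\lambda)\le 1\Big\}.$$
The Matuszewska–Orlicz indices of $M$ at infinity are
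$$\alpha_M^\infty=\sup\Big\{r:\sup_{s,u\ge1}\frac{s^rM(u)}{M(su)}<\infty\Big\},\qquad \beta_M^\infty=\inf\Big\{r:\sup_{s,u\ge1}\frac{M(su)}{s^rM(u)}<\infty\Big\}.$$
Throughout we write $p=\beta_M^\infty$, so $p\ge1$. Let $E_M^\infty$ be the set of uniform limits on $[0,1]$ of functions $s\mapsto M(sy_k)/M(y_k)$ with $y_k\to\infty$. Let $C_M^\infty$ be its closed convex hull in $C[0,1]$.

Consider three properties of a closed subspace $H\subset L_M$ with unit ball $B_H$.

* **(i)** $H$ has no infinite-dimensional subspace isomorphic to a subspace of $L_M$ spanned by pairwise disjoint functions.
* **(ii)** $H$ is *strongly embedded*: on $H$, convergence in norm is equivalent to convergence in measure.
* **(iii)** $B_H$ has *equi-absolutely continuous norms*: $\sup_{f\in B_H}\|f\chi_E\|\to0$ as $m(E)\to0$.

### Known results

For $L^p$ with $1\le p<2$, the equivalence of (i)–(iii) is Rosenthal's theorem [10, Theorem 13]; see also [1, Theorem 7.2.6]. His proof uses absolutely summing operators. For the special case of $\Lambda(p)$-sets, Hare [5] gave an elementary proof of the related fact that they are $\Lambda(p+\varepsilon)$-sets. The extension to Orlicz spaces is the main theorem of Astashkin [2], whose results we cite by their numbers in the arXiv version.

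**Theorem 1** ([2, Theorem 1]). *Let $1<\alpha_M^\infty\le p<2$, and suppose that*
$$1/\psi^{-1}\notin L_M\quad\text{for every }\psi\in C_M^\infty. \tag{$*$}$$
*Then (i)–(iii) are equivalent for every closed subspace $H\subset L_M$. The same holds if $(*)$ is replaced by either of the following conditions, with some constant $K$:*

* *(a) $\limsup_{v\to\infty}M(uv)/M(v)\le KM(u)\log(eu)$ for all $u\ge1$;*
* *(b) $t^{-1/p}\notin L_M$, and $\limsup_{v\to\infty}M(uv)/M(v)\le Ku^p$ for all $u\ge1$.*

Conditions (a) and (b) are those of [2, Proposition 1]. As in [2], property (i) can be reworded as "$H$ contains no copy of an Orlicz sequence space $\ell_\psi$ with $\psi\in C_M^\infty$". Indeed, by Lindenstrauss and Tzafriri [7, Propositions 3 and 4], each such $\ell_\psi$ is isomorphic to the span of a disjoint sequence, and the span of each normalized disjoint sequence contains a copy of such an $\ell_\psi$. The rewording plays no part in our proof.

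The proof of (ii)⇒(iii) in [2] uses:

* reflexivity, unconditionality of the Haar basis and the Bessaga–Pełczyński selection principle;
* a subsequence splitting theorem;
* approximation by martingale differences, and their comparison with disjoint copies;
* the description of disjoint sequences in [7];
* the boundedness of two Hardy-type operators.

The implication (ii)⇒(i) is deduced there from a separate result, [3, Corollary 3.3]. I know of no other proof of Theorem 1.

For $1<\alpha_M^\infty\le p<2$, Astashkin also showed that the condition $t^{-1/p}\notin L_M$ is necessary for (ii)⇒(iii) [2, Corollary 2]. He proved that it is sufficient when $H$ is isomorphic to an Orlicz sequence space [2, Theorem 3]. Subspaces spanned by independent copies of one function are studied further in [4].

### What is new

We give an elementary proof of Theorem 1 that uses none of the tools just listed. It yields the following stronger statement.

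**Theorem 2.** *Let $p=\beta_M^\infty<2$. Then (i)–(iii) are equivalent for every closed subspace $H\subset L_M$ if and only if $t^{-1/p}\notin L_M$.*

To my knowledge, the "if" part is new for general subspaces. Nothing is assumed about $\alpha_M^\infty$, so Rosenthal's equivalence is included for all $1\le p<2$.

The idea is as follows. A sum of $n$ normalized disjoint functions cannot have norm $O(n^{1/q})$ for any $q>p$. In a strongly embedded subspace, however, every bounded sequence has arbitrarily long square functions of norm $O(n^{1/q})$ for some $q>p$. This one estimate gives both difficult implications.

Sections 2–4 prove the "if" part of Theorem 2, and Section 5 deduces Theorem 1. Section 6 is not needed for Theorem 1. It proves the "only if" part and shows that our hypothesis is strictly weaker than $(*)$.

**Credit.** The disjointification in Lemma 3(b), and its use for (i)⇒(ii), are the standard Kadec–Pełczyński argument [6]. Dominating disjoint pieces by a square function is also a step in [2]. Turning a fixed gain into a gain in the exponent is familiar from the theory of type [9]. Our iteration uses a bounded step that depends on the vector, as in the proof of the Datko–Pazy theorem [8, §4.4].

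## 2. Preliminaries

From now on $p<2$. Put $\|f\|_{1/2}=(\int|f|^{1/2})^2$. Jensen's inequality and $M(1)=1$ give
$$\|f\|_{1/2}\le\|f\|_1\le\|f\|\le\|f\|_\infty .$$
For each $r>p$ there is a constant $K_r$ such that
$$M(su)\le K_rs^rM(u)\qquad(s,u\ge1). \tag{1}$$
Hence $M(su)\le K_rs^r(1+M(u))$ for all $s\ge1$ and $u\ge0$. Taking $u=|f|/s$ and integrating, we get
$$\int M(|f|)\le 2K_rs^r\qquad\text{whenever } s\ge1 \text{ and } \|f\|\le s. \tag{2}$$
In particular, if $f\in L_M$, then $M(|f|/\delta)$ is integrable for every $\delta>0$. Therefore $\|f\chi_E\|\to0$ as $m(E)\to0$.

**Lemma 3.**

*(a) Let $d_k\in L_M$ be pairwise disjoint with $\inf_k\|d_k\|>0$, and let $q>p$ and $C>0$. Then $\|\sum_{k\in A}d_k\|\le C|A|^{1/q}$ cannot hold for finite sets $A$ of arbitrarily large cardinality $|A|$.*

*(b) Let $f_k\in L_M$ and $m(E_k)\to0$. After passing to a subsequence, there are pairwise disjoint sets $F_k\subset E_k$ with $\|f_k\chi_{E_k\setminus F_k}\|\to0$.*

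*Proof.* (a) By scaling we may assume that $\|d_k\|>1$ for all $k$, and that $C\ge1$. Then $\int M(|d_k|)>1$. Take $r\in(p,q)$. If $A$ satisfies the inequality, then (2) gives
$$|A|\le\int M\Big(\Big|\sum_{k\in A}d_k\Big|\Big)\le 2K_rC^r|A|^{r/q},$$
which bounds $|A|$.

(b) Choose the subsequence inductively, with $m(E_l)$ decreasing so fast that $U_k=\bigcup_{l>k}E_l$ satisfies $\|f_k\chi_{U_k}\|\le1/k$. Put $F_k=E_k\setminus U_k$. ∎

## 3. The main estimate

In this section $H$ is strongly embedded and $t^{-1/p}\notin L_M$. We write $\mathbb E$ for the average over all choices of signs $\varepsilon_k=\pm1$.

**Lemma 4.** *There is $D\ge1$ such that, for every finite family $(f_k)$ in $H$, the square function $S=(\sum f_k^2)^{1/2}$ satisfies*
$$\|S\|\le\sqrt3\;\mathbb E\Big\|\sum\varepsilon_kf_k\Big\|\le D\|S\|_{1/2}.$$

*Proof.* There is $C\ge1$ with $\|f\|\le C\|f\|_{1/2}$ on $H$. Otherwise some unit vectors of $H$ would tend to $0$ in $L^{1/2}$, and hence in measure.

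Put $Z=\sum\varepsilon_kf_k$. Khintchine's inequality gives $S/\sqrt3\le\mathbb E|Z|\le S$ pointwise. (The lower bound follows from Hölder's inequality, since $\mathbb EZ^2=S^2$ and $\mathbb EZ^4\le3S^4$.) The norm $\|\cdot\|$ is convex. By the reverse Minkowski inequality, $\|\cdot\|_{1/2}$ is concave on nonnegative functions. Thus
$$\frac{\|S\|}{\sqrt3}\le\mathbb E\|Z\|\le C\,\mathbb E\|Z\|_{1/2}\le C\,\big\|\mathbb E|Z|\big\|_{1/2}\le C\|S\|_{1/2}.$$
Take $D=\sqrt3\,C$. ∎

Put
$$\theta(x)=\min(x^{1/2},x^2),\qquad \lambda_j=2^{j/p}\quad(j\ge1).$$
For finitely many numbers $x_i\ge0$, subadditivity of the fourth root gives
$$\Big(\sum_i x_i^2\Big)^{1/4}\le\Big(\sum_{x_i\le1}x_i^2\Big)^{1/4}+\sum_{x_i>1}x_i^{1/2}\le1+\sum_i\theta(x_i). \tag{3}$$
The hypothesis $t^{-1/p}\notin L_M$ is used only in the next lemma.

**Lemma 5.** *For every $R\ge1$ there is an integer $N\ge2$ with the following property. If $g\ge0$ and $\|g\|\le R$, then*
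$$\int\theta(g/\lambda_j)\le2^{-j}\quad\text{for some } j\in\{1,\dots,N\}.$$

*Proof.* Fix $r\in(p,2)$ and let $x\ge1$. Convexity of $M$ in the first case below, and (1) in the second, give
$$M(\lambda_j)\,\theta(x/\lambda_j)\le\begin{cases}(\lambda_j/x)^{1/2}\,M(x),&\lambda_j\le x,\\[2pt] K_r\,(x/\lambda_j)^{2-r}\,M(x),&\lambda_j>x.\end{cases}$$
Summing two geometric series, we get $\sum_jM(\lambda_j)\theta(x/\lambda_j)\le C_0M(x)$, with $C_0$ independent of $x$. For $0\le x<1$ the sum is at most $C_0$, by monotonicity. Substitute $x=g(t)$, integrate, and use (2):
$$\sum_{j\ge1}M(\lambda_j)\int\theta(g/\lambda_j)\le C_0(1+2K_rR^r)=:C_1. \tag{4}$$
On the other hand, $t^{-1/p}\le\lambda_j$ on $[2^{-j},2^{1-j}]$, so
$$\sum_{j\ge1}M(\lambda_j)\,2^{-j}\ge\int_0^1M(t^{-1/p})\,dt=\infty .$$
Choose $N\ge2$ with $\sum_{j\le N}M(\lambda_j)2^{-j}>C_1$, and compare with (4). ∎

**Proposition 6.** *There is $q>p$ with the following property. For every sequence $(f_k)$ in $B_H$ there are arbitrarily large finite sets $A\subset\mathbb N$ such that*
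$$S_A:=\Big(\sum_{k\in A}f_k^2\Big)^{1/2}\quad\text{satisfies}\quad\|S_A\|\le|A|^{1/q}.$$

*Proof.* Take $D$ from Lemma 4, and $N$ from Lemma 5 with $R=8D$. Define $q$ by
$$\frac1q=\frac1p-\frac1N .$$
Since $N\ge2>p$, we have $p<q<\infty$.

Call $n$ *good* if there are infinitely many pairwise disjoint $n$-element sets $A_1,A_2,\dots\subset\mathbb N$ with $\|S_{A_i}\|\le n^{1/q}$. The number $1$ is good. It suffices to show that if $n$ is good, then so is $2^jn$ for some $j\ge1$.

The functions $g_i=8Dn^{-1/q}S_{A_i}$ have norm at most $8D$. By Lemma 5 and the pigeonhole principle, there is a single $j\in\{1,\dots,N\}$ such that $\int\theta(g_i/\lambda_j)\le2^{-j}$ for infinitely many $i$. Split these indices into infinitely many disjoint groups of size $2^j$.

Let $I$ be one of the groups, and put $B=\bigcup_{i\in I}A_i$. Then $|B|=2^jn$ and $(\sum_{i\in I}g_i^2)^{1/2}=8Dn^{-1/q}S_B$. Integrating (3) with $x_i=g_i/\lambda_j$ gives
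$$\int\Big(\frac{8D\,S_B}{n^{1/q}\lambda_j}\Big)^{1/2}\le1+\sum_{i\in I}\int\theta(g_i/\lambda_j)\le2 .$$
Square this and apply Lemma 4:
$$\|S_B\|\le D\|S_B\|_{1/2}\le\tfrac12\lambda_jn^{1/q}=2^{j/p-1}n^{1/q}\le(2^jn)^{1/q}.$$
The last step uses $j\le N$. Different groups give disjoint sets $B$, so $2^jn$ is good. ∎

## 4. Equivalence of (i), (ii) and (iii)

Assume that $t^{-1/p}\notin L_M$, and let $H$ be a closed subspace of $L_M$.

**(ii)⇒(iii).** If (iii) fails, there are $f_k\in B_H$ and sets $E_k$ with $m(E_k)\to0$ and $\inf_k\|f_k\chi_{E_k}\|>0$. By Lemma 3(b), after passing to a subsequence, there are pairwise disjoint functions $d_k=f_k\chi_{F_k}$ with $\inf_k\|d_k\|>0$. Since $|\sum_{k\in A}d_k|\le S_A$ pointwise, Proposition 6 contradicts Lemma 3(a).

**(ii)⇒(i).** If (i) fails, there are pairwise disjoint unit vectors $d_k$ and an isomorphic embedding $T$ of their closed span into $H$, with $\|T\|\le1$. Put $f_k=Td_k\in B_H$. By disjointness and Lemma 4,
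$$\Big\|\sum_{k\in A}d_k\Big\|=\mathbb E\Big\|\sum_{k\in A}\varepsilon_kd_k\Big\|\le\|T^{-1}\|\;\mathbb E\Big\|\sum_{k\in A}\varepsilon_kf_k\Big\|\le D\|T^{-1}\|\,\|S_A\| .$$
Again Proposition 6 contradicts Lemma 3(a).

**(iii)⇒(ii) and (i)⇒(ii).** If (ii) fails, there are unit vectors $f_k\in H$ tending to $0$ in measure. Choose $\delta_k\to0$ such that the sets $E_k=\{|f_k|>\delta_k\}$ satisfy $m(E_k)\to0$. Then $\|f_k-f_k\chi_{E_k}\|\le\delta_k$, so (iii) fails.

By Lemma 3(b), after passing to a subsequence, there are pairwise disjoint $d_k$ with $\sum_k\|f_k-d_k\|\le1/4$. In particular $\|d_k\|\ge3/4$. For finitely supported scalars $(a_k)$, disjointness gives
$$\Big\|\sum a_k(f_k-d_k)\Big\|\le\tfrac14\max_k|a_k|\le\tfrac13\Big\|\sum a_kd_k\Big\|.$$
So $d_k\mapsto f_k$ extends to an isomorphic embedding of the closed span of $(d_k)$ into $H$, and (i) fails.

This proves the "if" part of Theorem 2. ∎

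## 5. Deduction of Theorem 1

It remains to check that each hypothesis in Theorem 1 implies $t^{-1/p}\notin L_M$. For $(*)$ this is immediate from the known fact that $s^p\in C_M^\infty$ [7]. The following weaker fact is enough, and we prove it directly.

**Lemma 7.** *There is $\psi\in E_M^\infty$ with $0<\psi(s)\le s^p$ for $0<s\le1$.*

*Proof.* Fix $k\in\mathbb N$ and put $h(u)=M(u)/u^{p-1/k}$. By the definition of $p$, there are $1\le a\le b$ with $h(b)/h(a)>K_2k^2$, where $K_2$ comes from (1). Let $y_k$ maximize $h$ on $[a,b]$. Then
$$K_2k^2<\frac{h(y_k)}{h(a)}\le\frac{M(y_k)}{M(a)}\le K_2\Big(\frac{y_k}a\Big)^2,$$
so $y_k>ka\ge k$. For $1/k\le s\le1$ we thus have $sy_k\in[a,b]$ and $h(sy_k)\le h(y_k)$. This says that
$$\psi_k(s):=\frac{M(sy_k)}{M(y_k)}\le s^{p-1/k}.$$
The $\psi_k$ are convex, nondecreasing and bounded by $4K_2$ on $[0,2]$, so they are uniformly Lipschitz on $[0,1]$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to some $\psi\in E_M^\infty$. Then $\psi(s)\le s^p$, and (1) gives $\psi(s)\ge s^2/K_2$. ∎

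*Proof of Theorem 1.* Take $\psi$ from Lemma 7. Then $1/\psi^{-1}(t)\le t^{-1/p}$, so $(*)$ implies $t^{-1/p}\notin L_M$.

If (a) holds, take $v=y_k/u$ and pass to the limit along the subsequence. This gives
$$u^p\le1/\psi(1/u)\le KM(u)\log(eu)\qquad(u\ge1).$$
Hence $M(t^{-1/p})\ge1/(Kt\log(e/t))$, which is not integrable. By (2), $t^{-1/p}\notin L_M$.

In (b), the condition $t^{-1/p}\notin L_M$ is part of the assumption. So Section 4 applies in all three cases. ∎

## 6. Optimality

### The "only if" part of Theorem 2

The construction is that of [2, Proposition 3 and Corollary 2], carried out with stable variables.

Suppose that $t^{-1/p}\in L_M$. Then $1<p<2$, since $L_M\subset L^1$. Let $\xi_k$ be independent standard symmetric $p$-stable variables on $[1/2,1]$ with normalized measure, extended by zero to $[0,1]$. We use two classical properties:

* $m\{|\xi_1|>u\}\asymp u^{-p}$ for $u\ge1$, so $\xi_1\in L_M$;
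* every finite sum $\sum a_k\xi_k$ has the same distribution as $\|a\|_{\ell^p}\,\xi_1$.

In the proof of Lemma 7, pass to a subsequence such that $M(y_k)\ge2^{k+1}$ and $\psi_k(s)\le s^p+2^{-k}$ on $[0,1]$. Choose disjoint sets $E_k\subset[0,1/2]$ with $m(E_k)=1/M(y_k)$, and put $d_k=y_k\chi_{E_k}$. Then $\|d_k\|=1$. If $\|a\|_{\ell^p}\le1$, then
$$\int M\Big(\Big|\sum a_kd_k\Big|\Big)=\sum\psi_k(|a_k|)\le2.$$
By convexity, $\|\sum a_kd_k\|\le2\|a\|_{\ell^p}$ for all finitely supported $a$.

Let $H$ be the closed span of the functions $\xi_k+d_k$. Every finite sum $f=\sum a_k(\xi_k+d_k)$ satisfies
$$\|f\|\le(\|\xi_1\|+2)\|a\|_{\ell^p},\qquad m\{|f|\ge\|a\|_{\ell^p}\}\ge m\{|\xi_1|\ge1\}>0 .$$
So such sums of norm one cannot tend to $0$ in measure. By density, $H$ is strongly embedded. But the sequence $(\xi_k+d_k)$ is bounded, $\|(\xi_k+d_k)\chi_{E_k}\|=1$, and $m(E_k)\to0$. Thus (ii) holds and (iii) fails. ∎

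### A space covered by Theorem 2 in which $(*)$ fails

For $x\in\mathbb R$ and $u>0$, put
$$L(x)=\max\Big\{1,\ \sup_{k\ge1}\frac{k^2}{(10+|x-2^k|)^2}\Big\},\qquad M_0(u)=u^{3/2}L(\log u).$$
The triangle inequality gives
$$L(x+v)\le(1+|v|/10)^2L(x)\le e^{|v|/5}L(x)\qquad(x,v\in\mathbb R). \tag{5}$$
Hence $s^{1.3}\le M_0(su)/M_0(u)\le s^{1.7}$ for $s\ge1$. In particular $M_0(u)/u$ increases. So $M(u)=c\int_0^uM_0(v)\,dv/v$, with $c$ chosen to make $M(1)=1$, is an Orlicz function with $M\asymp M_0$.

The first inequality in (5) shows that $\alpha_M^\infty=\beta_M^\infty=3/2$. Since $L\ge1$, we have $M(t^{-2/3})\gtrsim1/t$. Thus $t^{-2/3}\notin L_M$, and (i)–(iii) are equivalent by Theorem 2.

Now let $y_k=\exp(2^k)$. Let $\psi\in E_M^\infty$ be a subsequential limit of $M(sy_k)/M(y_k)$, which exists as in Lemma 7. For fixed $v\ge0$ and all large $k$, we have $L(2^k-v)=k^2/(10+v)^2$. Therefore
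$$\psi(e^{-v})\asymp e^{-3v/2}(10+v)^{-2}\qquad(v\ge0).$$
Splitting $[0,1]$ at the points $\psi(e^{-n})$, we obtain
$$\int_0^1M\Big(\frac1{\psi^{-1}(t)}\Big)dt\le\sum_{n\ge0}M(e^{n+1})\psi(e^{-n})\lesssim\sum_{n\ge0}\frac{L(n)}{(10+n)^2}.$$
The last sum is at most
$$\sum_{n\ge0}\frac1{(10+n)^2}+\sum_{k\ge1}k^2\sum_{n\ge0}\frac1{(10+n)^2(10+|n-2^k|)^2}.$$
One of $n$ and $|n-2^k|$ is at least $2^{k-1}$, so the inner sum is $O(4^{-k})$ and the total is finite. Hence $1/\psi^{-1}\in L_M$, and $(*)$ fails. So Theorem 2 is strictly stronger than Theorem 1, even in the range $1<\alpha_M^\infty\le\beta_M^\infty<2$.
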